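\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Uq}{U_q(gl(m|n))}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ot}{\otimes}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{\normalsize\bf A SHORT PROOF OF THE BOTT--BOREL--WEIL REALIZATION\\
FOR THE QUANTUM SUPERGROUP $\Uq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~B.~Zhang realized every finite dimensional irreducible representation of
$\Uq$ by difference operators on vector coherent states. We prove this theorem
by a short induction on the rank, which uses no Serre relation, no
Poincar\'e--Birkhoff--Witt theorem and no prior knowledge of the commutators
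of root vectors.
\end{abstract}

\section{\normalsize INTRODUCTION}

The Borel--Weil theorem describes an irreducible representation as a space of
sections of a homogeneous vector bundle. On the big cell of a projective space
the sections become polynomials with values in a representation of the next
smaller general linear algebra. They are known as vector coherent states. For a
quantum group the generators act on them by difference operators, which
Biedenharn and Lohe \cite{BL} determined in the case of $U_q(gl(n))$.

The corresponding theorem for $\Uq$ is the main result of Zhang
\cite[Subsection 3.3, Proposition 5]{Z}. It says that a certain
$q$-exponential embeds each finite dimensional irreducible module in a space
of vector valued polynomials, and it gives the resulting action of all the
generators. The proof there starts from a table of commutation relations
between root vectors, taken from \cite{II}. It then constructs two tensor
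operators and an invariant, realizes the algebra on a projective superspace,
factorizes the exponential, and commutes the last lowering generator through
the factors.

Several related realizations are known. Kimura \cite{Ki} obtained one on scalar
functions of all the flag coordinates, again from relations between root
vectors. The Verma modules of Nirov and Razumov \cite{NR} for $U_q(gl(n))$ and
the induced modules of Burd\'\i k and Navr\'atil \cite{BN} for $U_q(gl(2|1))$
are also computed by reordering products of root vectors. Closest in method to
the present paper is the work of Awata, Odake and Shiraishi \cite{AOS}, who
check the flag realization by commuting the difference operators directly.

We never move a generator through the exponential. Instead we observe that in
Zhang's operators the root vectors $E_{a,m+n}$ are just twisted partial
derivatives. This one fact does two jobs. First, it shows by Euler's identity
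that a module homomorphism with the right constant term has to be the
$q$-exponential. Second, it exhibits the only relation between root vectors
that is needed to construct such a homomorphism in the next rank. The theorem
therefore supplies its own induction step. What remains to be computed is the
bracket of a raising with a lowering operator, and no result is quoted in the
proof.

The operators and the coherent states are Zhang's, as is the use of the
opposite co-multiplication in writing them down. The scalar parts of the
operators are the usual $q$-oscillators \cite{Ha,FSV}. We compare two modules
through a diagonal submodule of their direct sum, as in the classical proof
that a highest weight determines an irreducible module \cite[\S14.1]{FH}. That
Serre relations can be automatic is familiar, see \cite[Appendix B]{KMPY}.
Lemma~\ref{taylor} is a form of Majid's braided Taylor formula \cite{Ma}, and
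its telescoping sum also occurs in \cite{AOS}.

Section 2 fixes the class of modules and establishes two lemmas on the
difference operators. Section 3 introduces the coherent states and proves the
theorem. It ends with three small corrections to the formulas printed in
\cite{Z}, which are already incorporated in our notation.

\section{\normalsize QUANTUM GL(m$\mid$n)}

\subsection{Highest weight modules}\label{modules}

The scalars form a commutative ring $R$ with an element $q$ such that $q$ and
all $q^k-q^{-k}$, $k\ge1$, are invertible. One may take $R=\mathbb C$ with
$q\neq0$ not a root of unity. The setting of \cite{Z} is obtained by taking
for $R$ the even supernumbers and regarding supervector spaces as graded
$R$-modules. Put $[k]_q=(q^k-q^{-k})/(q-q^{-1})$. We write $[A]$ for the parity
of $A$, and use the sign rules
\[
[A,B\}=AB-(-1)^{[A][B]}BA,\qquad
(A\ot B)(A'\ot B')=(-1)^{[B][A']}AA'\ot BB'.
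\]

Let $m,n\ge0$, $N=m+n\geq 1$ and $r=N-1$. For $1\le a\le N$ put $[a]=0$ if
$a\le m$ and $[a]=1$ otherwise, and
\[
q_a=q^{(-1)^{[a]}},\qquad (\epsilon_a,\epsilon_b)=(-1)^{[a]}\delta_{ab},\qquad
\alpha_a=\epsilon_a-\epsilon_{a+1}\quad(a\le r).
\]
The algebra $\Uq$ has commuting even generators $K_1^{\pm1},\dots,K_N^{\pm1}$
and generators $e_a=E_{a,a+1}$, $f_a=E_{a+1,a}$, $1\le a\le r$, of parity
$[a]+[a+1]$. With $k_a=K_aK_{a+1}^{-1}$ they satisfy
\begin{gather}
K_be_aK_b^{-1}=q^{(\epsilon_b,\alpha_a)}e_a,\qquad
K_bf_aK_b^{-1}=q^{-(\epsilon_b,\alpha_a)}f_a,\label{weight}\\
[e_a,f_b\}=\delta_{ab}\,\frac{k_a-k_a^{-1}}{q_a-q_a^{-1}}.\label{cross}
\end{gather}
The other defining relations will not be used. By a {\em module} we mean any
$\mathbb Z_2$-graded $R$-module with operators as above satisfying
(\ref{weight}) and (\ref{cross}).

Let $V^+$ be the joint kernel of the $e_a$ in a module $V$. Call $V$
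{\em reduced} if $V^+$ generates $V$ and each $K_a$ acts on $V^+$ as a scalar.
The irreducible module $V(\lambda)$ of highest weight $\lambda$ is reduced.
Indeed, $V(\lambda)^+$ is the sum of its weight components, and a nonzero
component of weight below $\lambda$ would generate a nonzero submodule with no
component of weight $\lambda$. The absence of such submodules is all that we
need from irreducibility, over $\mathbb C$ or over the supernumbers. The finite
dimensional irreducible modules treated in \cite{Z} are among the $V(\lambda)$.

Let $V$ be reduced. By (\ref{weight}) and (\ref{cross}) it is spanned by the
vectors $f_{a_1}\cdots f_{a_j}v$ with $v\in V^+$, and such a vector is killed
by every product of more than $j$ raising generators. Hence
\begin{equation}\label{socle}
\text{every nonzero submodule of $V$ contains a nonzero vector of $V^+$.}
\end{equation}
Suppose $N\geq2$, and let $V^{(k)}$ be the span of those vectors
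$f_{a_1}\cdots f_{a_j}v$ in which $f_r$ occurs $k$ times. On $V^{(k)}$ the
operator $K_N$ is a fixed unit times $q_N^k$, so $V=\bigoplus_{k\ge0}V^{(k)}$.
The generator $f_r$ raises $k$ by one, $e_r$ lowers it by one, and the other
generators preserve it. Put $V_0=V^{(0)}$, and let $P:V\to V_0$ be the
projection. Since $e_rV_0=0$, the joint kernel of $e_1,\dots,e_{r-1}$ in $V_0$
is $V^+$. Thus {\em $V_0$ is a reduced module for the algebra with indices
$1,\dots,r$.} For $V=V(\lambda)$ it is the fibre $V^{(0)}(\lambda)$ of \cite{Z}.

The root vectors, of parity $[a]+[b]$, are defined by
\begin{equation}\label{root}
E_{ab}=e_aE_{a+1,b}-q_{a+1}^{-1}E_{a+1,b}\,e_a,\qquad a+1<b .
\end{equation}
Our induction will carry along the following statement about a module:
\begin{equation}\tag{$*_N$}
e_aE_{bN}-\chi^N_{ab}\,E_{bN}\,e_a=\delta_{a+1,b}\,E_{aN}\qquad(1\le a,b<N),
\end{equation}
where $\chi^N_{ab}=(-1)^{[e_a]([b]+[N])}q^{(\alpha_a,\epsilon_b+\epsilon_N)}$.
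It is empty for $N=1$. If we define the scalar $E_{NN}=(1-q_N^{-2})^{-1}$,
then the same equation holds trivially for $b=N$, because $\chi^N_{aN}$ is $1$
for $a<N-1$ and is $q_N^{-2}$ for $a=N-1$.

\subsection{Difference operators}

Let $N\ge2$, and let $\cP$ be the algebra of polynomials in supercommuting
variables $Z_1,\dots,Z_r$, where $Z_a$ has parity $p_a=[a]+[N]$, and $Z_a^2=0$
if $Z_a$ is odd. Put
\[
t=q_N,\qquad s_a=(-1)^{p_a},\qquad \gamma_a=q_{a+1}q_{a+2}\cdots q_r
\quad(\gamma_r=1),
\]
so that $q_a=t^{s_a}$. For $a<r$ we have $[e_a]\,p_{a+1}=0$, since $e_m$ is
the only odd raising generator.

Let $d_a$ be the degree in $Z_a$, and put $D_a=d_1+\dots+d_a$, $D_0=0$,
$D=D_r$. Let $\nabla_a$ be the left difference derivative,
$\nabla_aZ_a^k=[k]_qZ_a^{k-1}$. It has parity $p_a$ and supercommutes with
every $\nabla_b$, and with $Z_b$ for $b\ne a$. Evaluation on powers of $Z_a$
gives
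\begin{equation}\label{osc}
Z_a\nabla_a=[d_a]_q,\quad \nabla_aZ_a=[1+s_ad_a]_q,\quad
\nabla_aZ_a-s_a\tau Z_a\nabla_a=\tau^{-s_ad_a}\quad(\tau=q^{\pm1}).
\end{equation}
The last relation with $\tau=t^{\mp1}$ yields
\begin{equation}\label{osc2}
[\nabla_a,\ Z_at^{\pm D_a}\}=q_a^{\pm d_a}\,t^{\pm D_a}.
\end{equation}
Give $Z_a$ the weight $\epsilon_N-\epsilon_a$. Then $\cK_b=q_b^{-d_b}$ for
$b\le r$, and $\cK_N=t^D$, act on polynomials of weight $\mu$ as
$q^{(\epsilon_b,\mu)}$. For $a<r$ put
\[
\kappa_a=\cK_a\cK_{a+1}^{-1},\qquad x_a=-Z_{a+1}\nabla_a,\qquad
x'_a=-s_as_{a+1}Z_a\nabla_{a+1}.
\]

Fix a reduced module $V$, and put $\cF=\cP\ot V_0$. An operator $A$ on $\cP$
also stands for $A\ot1$. Zhang's operators on $\cF$ are
\begin{equation}\label{ops}
\begin{aligned}
\hat K_b&=\cK_b\ot K_b &&(b\le N),\\
\hat e_a&=x_a\ot1+\kappa_a\ot e_a &&(a<r),\\
\hat f_a&=x'_a\ot k_a^{-1}+1\ot f_a &&(a<r),\\
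\hat e_r&=\nabla_r\ot1,\\
\hat f_r&=\frac{Z_rt^{-D}\ot k_r-Z_rt^{D}\ot k_r^{-1}}{q_r-q_r^{-1}}
 +q_r^{-1}\sum_{b<r}\gamma_bZ_bt^{-D_b}\ot E_{br}k_r .
\end{aligned}
\end{equation}
The first lemma computes their root vectors in terms of the twisted derivatives
\[
\partial_b=\gamma_b^{-1}\,\nabla_b\,t^{D_b-D},\qquad 1\le b\le r.
\]

\begin{lemma}\label{raising}
For $1\le a,b\le r$,
\[
\hat e_a\partial_b-\chi^N_{ab}\,\partial_b\hat e_a=\delta_{a+1,b}\,\partial_a .
\]
Consequently the root vector $\hat E_{bN}$ formed from the $\hat e_a$ equals
$\partial_b$.
\end{lemma}

\pf Let $a=r$. For $b<r$ the factor $t^{-d_r}$ in $\partial_b$ gives
$\nabla_r\partial_b=(-1)^{p_rp_b}t^{-1}\partial_b\nabla_r$, as required. For
$b=r$, either $\nabla_r^2=0$, or $Z_r$ is even and $\chi^N_{rr}=1$.

Let $a<r$, so that $\chi^N_{ab}=(-1)^{[e_a]p_b}q^{(\alpha_a,\epsilon_b)}$. As
$\kappa_a\partial_b=q^{(\alpha_a,\epsilon_b)}\partial_b\kappa_a$, the term
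$\kappa_a\ot e_a$ contributes nothing, and we may replace $\hat e_a$ by $x_a$.
For $b\ne a$ the operator $x_a$ commutes with $t^{D_b-D}$, whose exponent
contains both or neither of $d_a$, $d_{a+1}$. If moreover $b\ne a+1$, then
$x_a$ supercommutes with $\nabla_b$, and we are done. If $b=a+1$, then
$\chi^N_{ab}=q_b^{-1}$ and $\nabla_a\nabla_b=s_b\nabla_b\nabla_a$, so by
(\ref{osc})
\[
x_a\nabla_b-q_b^{-1}\nabla_bx_a
=q_b^{-1}(\nabla_bZ_b-s_bq_bZ_b\nabla_b)\nabla_a=q_b^{-1}t^{-d_b}\nabla_a .
\]
Multiplication by $\gamma_b^{-1}t^{D_b-D}$ turns this into $\partial_a$.
Finally let $b=a$. If $Z_a$ is odd, both products vanish because
$\nabla_a^2=0$. If it is even, then $\chi^N_{aa}=t$, and the factor
$t^{-d_{a+1}}$ in $\partial_a$ gives $x_a\partial_a=t\,\partial_ax_a$.

Since $\partial_r=\hat e_r$, and the case $b=a+1$ is the recursion
(\ref{root}), we get $\hat E_{bN}=\partial_b$. \done

\begin{lemma}\label{module}
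If $(*_r)$ holds on $V_0$, then the operators (\ref{ops}) make $\cF$ a module.
\end{lemma}

\pf Each operator has the required parity and weight, which gives
(\ref{weight}). To check (\ref{cross}), write
\[
\hat f_r=q_r^{-1}\sum_{b\le r}Y_b-\frac{Z_rt^D\ot k_r^{-1}}{q_r-q_r^{-1}},
\qquad Y_b=\gamma_bZ_bt^{-D_b}\ot E_{br}k_r,
\]
using the scalar $E_{rr}=(1-q_r^{-2})^{-1}$. If $a<r$ and $A$ is an operator of
weight $\mu$ on $\cP$, the sign rule gives
\begin{equation}\label{rule}
[\kappa_a\ot e_a,\ A\ot B\}=(-1)^{[e_a][A]}A\kappa_a\ot
\bigl(q^{(\alpha_a,\mu)}e_aB-(-1)^{[e_a][B]}Be_a\bigr).
\end{equation}
By (\ref{weight}) this vanishes when $\mu=-\alpha_b$ and $B=k_b^{-1}$.

\smallskip
\noindent(i) {\em The brackets $[\hat e_r,\hat f_b\}$.} The operator $\nabla_r$
supercommutes with $\hat f_b$ and $Y_b$ for $b<r$. So the bracket is zero for
$b<r$, and by (\ref{osc2})
\[
[\hat e_r,\hat f_r\}
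=\frac{q_r^{-d_r}t^{-D}\ot k_r-q_r^{d_r}t^{D}\ot k_r^{-1}}{q_r-q_r^{-1}}
=\frac{\hat k_r-\hat k_r^{-1}}{q_r-q_r^{-1}} .
\]

\noindent(ii) {\em The brackets $[\hat e_a,\hat f_b\}$ with $a,b<r$.} By
(\ref{rule}),
\[
[\hat e_a,\hat f_b\}=[x_a,x'_b\}\ot k_b^{-1}+\kappa_a\ot[e_a,f_b\}.
\]
If $a\ne b$, the factors of $x_a$ supercommute with those of $x'_b$, and both
terms vanish. If $a=b$, put $u=s_ad_a$ and $u'=s_{a+1}d_{a+1}$, so that
$\kappa_a=t^{u'-u}$. By (\ref{osc}),
\[
[x_a,x'_a\}=s_a\bigl([u+1]_q[u']_q-[u]_q[u'+1]_q\bigr)=s_a[u'-u]_q
=\frac{\kappa_a-\kappa_a^{-1}}{q_a-q_a^{-1}} .
\]
The two terms then add up to
$(\kappa_a\ot k_a-\kappa_a^{-1}\ot k_a^{-1})/(q_a-q_a^{-1})$, as required.

\smallskip
\noindent(iii) {\em The brackets $[\hat e_a,\hat f_r\}$ with $a<r$.} Both
summands of $\hat e_a$ supercommute with $Z_rt^D\ot k_r^{-1}$, the second one
by (\ref{rule}). The operator $x_a$ supercommutes with $Y_b$ for $b\ne a$, and
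(\ref{osc2}) gives
\[
[x_a,\ Y_a\}=-\gamma_aZ_{a+1}\,q_a^{-d_a}t^{-D_a}\ot E_{ar}k_r .
\]
For $[\kappa_a\ot e_a,Y_b\}$ we use (\ref{rule}) with
$\mu=\epsilon_N-\epsilon_b$. As $k_re_a=q^{(\alpha_a,\epsilon_r)}e_ak_r$, the
second tensor factor is
\[
q^{-(\alpha_a,\epsilon_b)}\bigl(e_aE_{br}-\chi^r_{ab}E_{br}e_a\bigr)k_r
=\delta_{a+1,b}\,q_{a+1}E_{ar}k_r
\]
by $(*_r)$ and its extension to $b=r$. Only $b=a+1$ survives. Using
$[e_a]p_{a+1}=0$ and $q_{a+1}\gamma_{a+1}=\gamma_a$, we find
\[
[\kappa_a\ot e_a,\ Y_{a+1}\}
=\gamma_aZ_{a+1}\,(q_{a+1}/t)^{d_{a+1}}\,q_a^{-d_a}t^{-D_a}\ot E_{ar}k_r .
\]
Now $Z_{a+1}(q_{a+1}/t)^{d_{a+1}}=Z_{a+1}$, because either $q_{a+1}=t$ or
$Z_{a+1}^2=0$. So the two contributions cancel. \done

\section{\normalsize BOTT--BOREL--WEIL CONSTRUCTION}

\subsection{Vector coherent states}

Following \cite{Z}, define an even operator $\cO$ on $\cP\ot V$ and a map
$\Xi:V\to\cF$ by
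\begin{gather*}
\cO=\sum_{a\le r}y_a\ot E_{aN},\qquad y_a=\gamma_aZ_at^{D-D_a},\\
\Xi(w)=(1\ot P)\exp_q(\cO)(1\ot w),\qquad
\exp_q(\cO)=\sum_{k\ge0}\frac{\cO^k}{[k]_q!}.
\end{gather*}
For $\phi\in\cF$ let $\phi_k$ denote its component of polynomial degree $k$.
Each $E_{aN}$ maps $V^{(k)}$ to $V^{(k-1)}$. Hence the series terminates on
$1\ot w$, and $\Xi$ maps $V^{(k)}$ to polynomials homogeneous of degree $k$.

\begin{lemma}\label{taylor}
Let $\Gamma\subset V\oplus\cF$ be stable under the maps
$(w,\phi)\mapsto(E_{aN}w,\partial_a\phi)$, and suppose that $\phi_0=1\ot Pw$
for all $(w,\phi)\in\Gamma$. Then $\phi=\Xi(w)$ for all $(w,\phi)\in\Gamma$.
\end{lemma}

\pf Put $\bar y_a=\gamma_aZ_at^{D_{a-1}}$. It supercommutes with every $y_b$:
moving the powers of $t$ to the right in $\bar y_ay_b$ or in $y_b\bar y_a$
produces the same factor, namely $t$ if $b<a$ and $1$ otherwise. So $\bar y_a$
commutes with $\cO$. Since $y_a$ and $\bar y_a$ agree on constants,
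$\cO(1\ot w)=\sum_a\bar y_a(1\ot E_{aN}w)$. Applying $(1\ot P)\cO^{k-1}$ we get
\begin{equation}\label{rec}
[k]_q\,\Xi(w)_k=\sum_a\bar y_a\,\Xi(E_{aN}w)_{k-1},\qquad k\ge1 .
\end{equation}
On the other hand, we have Euler's identity
\[
\sum_a\bar y_a\partial_a
=\sum_a\frac{t^{2D_a-D}-t^{2D_{a-1}-D}}{t-t^{-1}}=[D]_q ,
\]
which gives $[k]_q\,\phi_k=\sum_a\bar y_a(\partial_a\phi)_{k-1}$. Comparing
this with (\ref{rec}), we obtain $\phi_k=\Xi(w)_k$ for all $(w,\phi)\in\Gamma$
by induction on $k$. \done

\subsection{The realization}

We can now prove Zhang's theorem.

\begin{theorem}
Let $N\geq2$, and let $V$ be a reduced module. Then $\Xi:V\to\cP\ot V_0$ is
injective, and
\[
\Xi(K_bw)=\hat K_b\,\Xi(w),\qquad \Xi(e_aw)=\hat e_a\,\Xi(w),\qquad
\Xi(f_aw)=\hat f_a\,\Xi(w)
\]
for all $w\in V$, $b\le N$ and $a\le r$. Moreover, $(*_N)$ holds on $V$.

In particular, let $V=V(\lambda)=\bigoplus_{k=0}^LV^{(k)}$ be a finite
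dimensional irreducible $\Uq$ module. Then $V^\lambda_Z=\Xi(V)$ consists of
$V_0$-valued polynomials of degree at most $L$, and the difference operators
(\ref{ops}) make it a $\Uq$ module isomorphic to $V(\lambda)$.
\end{theorem}

\pf We use induction on $N$. The module $V_0$ is reduced, so it satisfies
$(*_r)$: by the induction hypothesis if $r\ge2$, and vacuously if $r=1$. By
Lemma~\ref{module}, $\cF$ is a module.

Let $\Gamma$ be the submodule of $V\oplus\cF$ generated by the pairs
$(v,1\ot v)$ with $v\in V^+$. These pairs are killed by the raising generators,
and each $K_b$ acts on them as a scalar. So $\Gamma$ is spanned by the pairs
\[
(w,\phi)=\bigl(f_{a_1}\cdots f_{a_j}v,\ \
\hat f_{a_1}\cdots\hat f_{a_j}(1\ot v)\bigr),\qquad v\in V^+ .
\]
Every such pair satisfies $\phi_0=1\ot Pw$. Indeed, for $a<r$ the operator
$\hat f_a$ preserves the degree and acts on constants as $1\ot f_a$, while
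$\hat f_r$ raises the degree by one. Thus both sides equal $1\ot w$ if no $a_i$
is $r$, and both vanish otherwise. Being a submodule, $\Gamma$ is stable under
$E_{aN}$, which acts on $\cF$ as $\partial_a$ by Lemma~\ref{raising}. Hence
Lemma~\ref{taylor} applies. As $\Gamma$ projects onto $V$, it is the graph of
$\Xi$. This says that $\Xi$ is a module homomorphism.

Its kernel is a submodule, and $\Xi(v)=1\ot v$ for $v\in V^+$. So $\Xi$ is
injective by (\ref{socle}). Finally, $(*_N)$ holds on $\cF$ by
Lemma~\ref{raising}, and therefore on $V$. This completes the induction. If $V$
is a $\Uq$ module, all the remaining defining relations hold on $\Xi(V)$
because they hold on $V$. \done

Let us compare the formulas with those of \cite{Z}. There $n\geq1$, so
$t=q^{-1}$. Our $\gamma_aZ_a$ is the $\tilde Z_a$ of that paper. The sign in its
definition of $\Xi_w$ cancels the sign in its pairing, so that
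$\Xi_w=\Xi(w)$. Three details of the printed formulas need correction.
\begin{enumerate}
\item In $y_a$ and $\tilde Z_a$, the symbol $(-1)^{[b+1]}$ is to be read as
$(-1)^{[b]+1}$.
\item In the first term of $\pi(E_{a+1\,a})$, the second tensor factor is
$\pi_0(K_a^{-1}K_{a+1})$, and the sign is positive for $a=m$. This is what the
co-multiplication and Proposition 4 of \cite{Z} give.
\item The constant $q_{m+n}^{-1}$ in the last sum of $\pi(E_{m+n\ m+n-1})$ is
$q_{m+n-1}^{-1}$. The two agree unless $n=1$.
\end{enumerate}
All three are forced by the vector representation, with its standard basis
$v_1,\dots,v_N$. In it $\Xi(v_N)=\sum_a\gamma_aZ_a\ot v_a$. The equations
$\hat e_a\Xi(v_N)=0$ and $\hat f_a\Xi(v_N)=0$ for $a<r$, and
$\hat f_r(1\ot v_r)=\Xi(v_N)$, require the first, second and third correction
respectively.

\section{\normalsize CONCLUSION}

The realization rests on the relations (\ref{weight}) and (\ref{cross}), the
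one-variable identities (\ref{osc}), and the absence of maximal vectors below
the highest weight. The single relation $(*_N)$ between root vectors is read
off from the realization in one rank and used to construct it in the next.
Neither finite dimensionality nor typicality entered the argument, so the same
coherent states and the same operators realize every irreducible highest weight
module of $\Uq$.

\end{document}
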